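\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\PZ}{PZ}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\PConf}{PConf}
\DeclareMathOperator{\PC}{PC}
\newcommand{\piOrb}{\pi_1^{orb}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pc}{\mathit{pc}}

\newtheorem{thmletter}{Theorem}
\renewcommand*{\thethmletter}{\Alph{thmletter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the exact sequence\\ for pure orbifold braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

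\begin{abstract}
Flechsig showed that forgetting a strand of a pure orbifold braid leads to an exact sequence
\[
1\to K\to\piOrb(\Sigma_\Gamma(n-1+L))\to\PZ_n(\Sigma_\Gamma(L))\to\PZ_{n-1}(\Sigma_\Gamma(L))\to1,
\]
and gave normal generators of $K$. We derive this theorem from Artin's splitting of the pure braid group and the powers of one automorphism of a free group. No braid diagrams, mapping class groups or presentations of orbifold braid groups are needed. We also show that, when $K\neq1$, its description requires the inverses of the partial conjugations exactly if the orbifold has a puncture. In that case $K$ is not finitely normally generated.
\end{abstract}

\maketitle

\section{Introduction}

The strands of an orbifold braid move in a surface with cone points, and a strand that winds $m$ times around a cone point of order $m$ can be pulled off it. Allcock \cite{Allcock} found several Artin groups as subgroups of finite index in the resulting groups. Roushon \cite{Roushon21} studied the homomorphism that forgets one strand of a pure orbifold braid. For an aspherical surface, the kernel of this homomorphism is the fundamental group of the surface punctured at the other strands. Flechsig \cite{Flechsig} discovered that cone points force additional relations in this kernel, and he described them. Roushon \cite{Roushon23} then obtained a four-term exact sequence in positive genus. That article does not determine the additional relations, and it deduces their existence from \cite{Flechsig}. The purpose of this article is to give a short proof of Flechsig's theorem, including the description of the relations.

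We keep the notation of \cite{Flechsig}. Let $\Gamma=\ZZ_{m_1}\ast\dots\ast\ZZ_{m_N}$ with all $m_\nu\geq2$. The orbifold $\Sigma_\Gamma(L)$ is a disk with $L$ punctures and $N$ cone points of orders $m_1,\dots,m_N$. We abbreviate its pure braid group on $n$ strands by $\PZ_n=\PZ_n(\Sigma_\Gamma(L))$, with $\PZ_0=1$. If the first $n-1$ strands stand still, the last one traces out an element of
\[
G:=\piOrb(\Sigma_\Gamma(n-1+L))=\langle x_1,\dots,x_{n-1},y_1,\dots,y_L,z_1,\dots,z_N\mid z_1^{m_1},\dots,z_N^{m_N}\rangle .
\]
Here $x_j$, $y_\lambda$ and $z_\nu$ encircle a strand, a puncture and a cone point, respectively. This defines $\iota\colon G\to\PZ_n$. Let $\pi\colon\PZ_n\to\PZ_{n-1}$ forget the last strand.

\subsection*{Main results}

The standard generators of the pure braid group on the first $n-1$ strands act on words in the letters $x_j,y_\lambda,z_\nu$ by explicit automorphisms, the \emph{partial conjugations} (Definition~\ref{def:pc}). Let $\PC(S)$ be the orbit of a set of words $S$ under the group they generate. Put
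\[
\rho_{j\nu}:=(x_jz_\nu)^{m_\nu}(x_j^{-1}z_\nu^{-1})^{m_\nu}\qquad\text{for }1\leq j<n,\ 1\leq\nu\leq N .
\]

\begin{thmletter}[{Flechsig, \cite[Theorem C and Corollary 5.16]{Flechsig}}]\label{thm:A}
Let $n\geq1$, and let $K$ be the normal closure of $\PC(\{\rho_{j\nu}\})$ in $G$. Then
\[
1\to K\to G\xrightarrow{\ \iota\ }\PZ_n\xrightarrow{\ \pi\ }\PZ_{n-1}\to1
\]
is exact and $\pi$ has a section, so that $\PZ_n\cong(G/K)\rtimes\PZ_{n-1}$. The group $K$ is non-trivial if and only if $n\geq2$ and $N\geq1$.
\end{thmletter}

The proof in \cite{Flechsig} analyzes homotopies of braid diagrams in order to compare $\PZ_n$ with an orbifold mapping class group, whose presentation comes from \cite{FlechsigMCG}. It then converts the resulting presentation of $\PZ_n$ into a second one, with 33 families of conjugation relations, and checks that this one presents a semidirect product.

We instead start from a group that is already known to split. If the cone points are replaced by punctures, the pure braid group becomes $F\rtimes P_{n-1}$ with $F$ free. Putting the cone points back kills the $m_\nu$-th power of the braid $c_{j\nu}$ that takes the $j$-th strand around the $\nu$-th cone point. For $j<n$ and a suitable basis of $F$, this power conjugates $x_j$ and $z_\nu$ by $(x_jz_\nu)^{m_\nu}$ and fixes every other basis element. So its action is trivial precisely modulo $\rho_{j\nu}$. This one fact gives both inclusions between $K$ and $\ker\iota$, and it gives exactness and the section at the same time.

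The statement of Theorem~\ref{thm:A} needs one comment. The definition of partial conjugates in \cite[Definition 5.11]{Flechsig} does not mention the inverses of the partial conjugations, although the proof of \cite[Lemma 5.14]{Flechsig} needs them to preserve the relations as well. We have included them in $\PC$. Our second result, which is not used for the first, shows that this loses nothing: the version without inverses is either the same statement or false.

\begin{thmletter}\label{thm:B}
Let $n\geq2$ and $N\geq1$. Let $K^+\leq K$ be the normal closure in $G$ of the words obtained from the $\rho_{j\nu}$ by finite sequences of partial conjugations, without inverses.
\begin{enumerate}
\item If $L=0$, then $K^+=K$.
\item If $L\geq1$, then $K^+\neq K$. Moreover, $K$ is not the normal closure of a finite set, and $\ker\pi$ is finitely generated but not finitely presented.
\end{enumerate}
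\end{thmletter}

Our methods are classical. The description of an orbifold fundamental group by killing powers of meridians is standard \cite[Chapter 13]{Thurston}. For braids it appears in \cite{Allcock} and \cite{Roushon23}, and it is the counterpart of \cite[Theorem A]{Flechsig}. The idea of comparing with the Fadell--Neuwirth sequence of the punctured surface is used in \cite{Roushon23} to prove exactness. Dividing the fiber group of a fibration with a section by monodromy relations is the method of Zariski and van Kampen, see \cite{vanKampen,Shimada}. A related picture for quotients of the Artin braid groups is sketched in \cite[Section 3]{Dlugie}. The relators $\rho_{j\nu}$ are due to Flechsig, who found them by computing powers of $c_{j\nu}$ inductively \cite[Lemma 5.10]{Flechsig}. The proof of Theorem~\ref{thm:B}(2) adapts Baumslag's argument that wreath products are rarely finitely presented \cite{Baumslag}.

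\subsection*{Overview}

Section~\ref{sec:prelim} fixes the definitions and states the classical facts we use. In Section~\ref{sec:quot} we write $\PZ_n$ as a quotient of a surface braid group. Theorem~\ref{thm:A} is proved in Section~\ref{sec:seq} and Theorem~\ref{thm:B} in Section~\ref{sec:inv}.

\section{Orbifolds and braid groups}\label{sec:prelim}

\subsection{Pure orbifold braid groups}

Let a discrete group $H$ act properly on a connected manifold $M$, and choose a base point with trivial stabilizer. The fundamental group of the orbifold $M_H$ fits into an exact sequence
\begin{equation}\label{eq:orb}
1\to\pi_1(M)\to\piOrb(M_H)\to H\to1,
\end{equation}
which is natural for equivariant maps. If the action is free, this is the exact sequence of the covering $M\to M/H$. See \cite[Chapter III.G, 3.9]{BH}.

The group $\Gamma$ acts properly on a surface $\Sigma$, a thickening of its Bass--Serre tree. We delete the boundary of $\Sigma$, which changes none of the groups below, as one sees from an equivariant collar. All we use is that $\Sigma$ is connected and that $\Sigma\to\Sigma/\Gamma\cong\CC$ is branched over $N$ points $q_1,\dots,q_N$, with local form $w\mapsto w^{m_\nu}$ over $q_\nu$. We give $\Sigma$ the induced complex structure. Choose punctures $r_\lambda$ and base points $p_j$ in $\CC$, and choose the coordinate so that
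\begin{equation}\label{eq:order}
(q_N,\dots,q_1,r_L,\dots,r_1,p_1,\dots,p_n)=(1,2,\dots,d),\qquad d:=N+L+n .
\end{equation}
Fix lifts $\tilde p_j\in\Sigma$. Let $\Sigma(L)$ be $\Sigma$ with the preimages of the $r_\lambda$ removed, and let $\Sigma(n-1+L)$ be obtained by also removing the preimages of $p_1,\dots,p_{n-1}$. The corresponding orbifolds are $\Sigma_\Gamma(L)$ and $\Sigma_\Gamma(n-1+L)$.

\begin{definition}[Pure orbifold braid group]
Let $\Gamma^n$ act coordinatewise on
\[
M_n:=\{(w_1,\dots,w_n)\in\Sigma(L)^n\mid\Gamma w_i\neq\Gamma w_j\text{ for }i\neq j\}.
\]
Then $\PZ_n:=\piOrb((M_n)_{\Gamma^n})$, based at $(\tilde p_1,\dots,\tilde p_n)$. The homomorphism $\iota$ is induced by $w\mapsto(\tilde p_1,\dots,\tilde p_{n-1},w)$, and $\pi$ is induced by dropping the last coordinate.
\end{definition}

\subsection{Artin braid groups}

Let $D^\ast:=\CC\setminus\{q_1,\dots,q_N,r_1,\dots,r_L\}$. Write $\PConf_n(D^\ast)$ for the space of $n$-tuples of distinct points of $D^\ast$, and put
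\[
P_n:=\pi_1(\PConf_n(D^\ast)),\qquad F:=\pi_1(D^\ast\setminus\{p_1,\dots,p_{n-1}\},p_n).
\]
In the Artin braid group $\B_d=\langle\sigma_1,\dots,\sigma_{d-1}\rangle$, the braid
\[
A_{ks}:=\sigma_{k-1}^{-1}\cdots\sigma_{s+1}^{-1}\,\sigma_s^2\,\sigma_{s+1}\cdots\sigma_{k-1}\qquad(1\leq s<k\leq d)
\]
leads the $k$-th point to the $s$-th point, once around it, and back along the same path. The following is textbook material, see \cite[Chapter 1]{Birman} or \cite[Chapter 1]{KT}.

\begin{theorem}[Artin \cite{Artin}, Fadell--Neuwirth \cite{FN}]\label{thm:artin}\leavevmode
\begin{enumerate}
\item Regarding the punctures of $D^\ast$ as constant strands identifies $P_n$ with the subgroup of $\B_d$ generated by the $A_{ks}$ with $k>N+L$.
\item Forgetting the last point gives an exact sequence $1\to F\to P_n\to P_{n-1}\to1$, which is split by $A_{ks}\mapsto A_{ks}$. The group $F$ is free on the elements $g_s:=A_{ds}$ with $s<d$.
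\item For $i<d-1$, the map $g\mapsto\sigma_ig\sigma_i^{-1}$ sends $g_{i+1}$ to $g_i$ and $g_i$ to $g_i^{-1}g_{i+1}g_i$, and it fixes the other $g_l$.
\end{enumerate}
\end{theorem}

Thus $P_n=F\rtimes P_{n-1}$. As in \cite{Flechsig}, we write $a_{ji}$, $b_{j\lambda}$ and $c_{j\nu}$ for the generator $A_{ks}$ that takes $p_j$ around $p_i$, $r_\lambda$ and $q_\nu$, respectively. We put $x_i:=a_{ni}$, $y_\lambda:=b_{n\lambda}$ and $z_\nu:=c_{n\nu}$. By \eqref{eq:order},
\[
(g_1,\dots,g_{d-1})=(z_N,\dots,z_1,y_L,\dots,y_1,x_1,\dots,x_{n-1}).
\]

\begin{lemma}\label{lem:basis}
Let $s<k<d$ and $u:=g_kg_s$. The elements
\[
g_s,\qquad g_k,\qquad g_kg_lg_k^{-1}\ \ (s<l<k),\qquad g_l\ \ (l<s\text{ or }l>k)
\]
form a basis of $F$. The map $g\mapsto A_{ks}gA_{ks}^{-1}$ sends $g_s$ to $u^{-1}g_su$ and $g_k$ to $u^{-1}g_ku$, and it fixes the rest of this basis.
\end{lemma}

\begin{proof}
For $k=s+1$, apply Theorem~\ref{thm:artin}(3) twice. In general, $A_{ks}=\beta\sigma_s^2\beta^{-1}$ with $\beta=\sigma_{k-1}^{-1}\cdots\sigma_{s+1}^{-1}$. Conjugation by $\sigma_i^{-1}$ sends $g_i$ to $g_{i+1}$ and $g_{i+1}$ to $g_{i+1}g_ig_{i+1}^{-1}$. Hence conjugation by $\beta$ sends $g_{s+1}$ to $g_k$, sends $g_{l+1}$ to $g_kg_lg_k^{-1}$ for $s<l<k$, and fixes the other generators. So it carries the claim for $A_{s+1,s}$ to the claim for $A_{ks}$.
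\end{proof}

\begin{definition}[Partial conjugations]\label{def:pc}
For a generator $a=A_{ks}$ of $P_{n-1}$, the \emph{partial conjugation} $\pc_a$ is the automorphism $g\mapsto aga^{-1}$ of $F$. For $S\subseteq F$, let
\[
\PC(S):=\{wgw^{-1}\mid w\in P_{n-1},\ g\in S\}.
\]
\end{definition}

In the original basis, Lemma~\ref{lem:basis} says that $\pc_a$ is given by
\begin{equation}\label{eq:table}
\begin{aligned}
g_k&\mapsto g_s^{-1}g_kg_s,\\
g_s&\mapsto g_s^{-1}g_k^{-1}g_sg_kg_s,\\
g_l&\mapsto g_s^{-1}g_k^{-1}g_sg_k\,g_l\,g_k^{-1}g_s^{-1}g_kg_s\qquad(s<l<k),
\end{aligned}
\end{equation}
with all other generators fixed. These are exactly the substitutions in \cite[Table 1]{Flechsig}. Note that $\pc_a^{\pm1}$ conjugates each $g_l$ by an element of $\langle g_s,g_k\rangle$.

\section{The orbifold braid group as a quotient of a surface braid group}\label{sec:quot}

Let $Z\subseteq M_n$ be the set of points with a coordinate lying over some $q_\nu$, and let $M_n^\ast:=M_n\setminus Z$. The group $\Gamma^n$ acts freely on $M_n^\ast$ with quotient $\PConf_n(D^\ast)$. So the inclusion $M_n^\ast\subseteq M_n$ induces a homomorphism $f_n\colon P_n\to\PZ_n$.

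\begin{proposition}\label{prop:fill}
The map $f_n$ is surjective. Its kernel is the normal closure $T_n$ in $P_n$ of the elements $c_{j\nu}^{m_\nu}$ with $1\leq j\leq n$ and $1\leq\nu\leq N$.
\end{proposition}

\begin{proof}
Both $M_n$ and $M_n^\ast$ are complements of analytic hypersurfaces in the connected complex manifold $\Sigma^n$, so they are connected. By \eqref{eq:orb} we have a commutative diagram with exact rows
\[
\begin{tikzcd}
1\arrow[r]&\pi_1(M_n^\ast)\arrow[r]\arrow[d,"e"]&P_n\arrow[r]\arrow[d,"f_n"]&\Gamma^n\arrow[r]\arrow[d,equal]&1\\
1\arrow[r]&\pi_1(M_n)\arrow[r]&\PZ_n\arrow[r]&\Gamma^n\arrow[r]&1.
\end{tikzcd}
\]
Hence $\ker f_n=\ker e$, and $f_n$ is surjective if $e$ is.

The set $Z$ is a locally finite union of closed submanifolds $\{w_j=\tilde q\}$, where $\tilde q$ lies over some $q_\nu$. They have real codimension two, and their pairwise intersections have codimension four. By general position, every loop can be pushed off $Z$, so $e$ is surjective. Likewise, a disk in $M_n$ with boundary in $M_n^\ast$ can be made to meet $Z$ transversally in finitely many points, each lying on just one of these submanifolds. Removing small disks around these points shows that $\ker e$ is generated by loops that are freely homotopic in $M_n^\ast$ to \emph{meridians}. Along a meridian, one coordinate $w_j$ runs around a small circle about some $\tilde q$ and the others are constant. Conversely, every meridian bounds a disk in $M_n$.

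A meridian projects to $\mu^{m_\nu}$, where $\mu$ is a loop in $\PConf_n(D^\ast)$ along which the $j$-th point runs around a small circle about $q_\nu$ and the others stay fixed outside it. For given $j$ and $\nu$, all such loops $\mu$ are freely homotopic up to orientation: shrink the circle, and move the other points through the connected space $\PConf_{n-1}(D^\ast)$. One of them is freely homotopic to $c_{j\nu}$. Thus the meridians represent conjugates of the $c_{j\nu}^{\pm m_\nu}$ in $P_n$, and every pair $(j,\nu)$ occurs. Since $\ker f_n$ is normal, it equals $T_n$.
\end{proof}

\begin{corollary}\label{cor:maps}
The group $G$ is the quotient of $F$ by the normal closure of the $z_\nu^{m_\nu}$. The maps $\iota$ and $\pi$ are induced by the maps $F\to P_n\to P_{n-1}$ of Theorem~\ref{thm:artin}.
\end{corollary}

\begin{proof}
The first claim is Proposition~\ref{prop:fill} for one strand and $n-1+L$ punctures. The second follows by restricting the maps that define $\iota$ and $\pi$ to the complements of the cone points.
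\end{proof}

\section{The exact sequence}\label{sec:seq}

The following lemma is the only computation that is needed.

\begin{lemma}\label{lem:key}
Let $J$ be a normal subgroup of $F$, let $1\leq j<n$ and $1\leq\nu\leq N$. Then
\[
c_{j\nu}^{m_\nu}\,g\,c_{j\nu}^{-m_\nu}\equiv g\pmod J\ \text{ for all }g\in F
\qquad\Longleftrightarrow\qquad\rho_{j\nu}\in J .
\]
\end{lemma}

\begin{proof}
Write $m=m_\nu$ and $u=x_jz_\nu$. By Lemma~\ref{lem:basis}, $c_{j\nu}$ conjugates $x_j$ and $z_\nu$ by $u$ and fixes the rest of a basis. In particular it fixes $u$. So $c_{j\nu}^m$ conjugates $x_j$ and $z_\nu$ by $u^m$ and fixes the rest of that basis. The left-hand condition therefore says that $u^m$ commutes with $x_j$ and $z_\nu$ modulo $J$. As $u^m$ commutes with $x_jz_\nu$, it suffices that it commutes with $x_j$ modulo $J$. Finally,
\[
u^m\cdot x_j^{-1}u^{-m}x_j=(x_jz_\nu)^m(z_\nu x_j)^{-m}=\rho_{j\nu}.\qedhere
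\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $R$ be the preimage of $K$ in $F$, so that $F/R=G/K$. By Corollary~\ref{cor:maps}, $R$ is the normal closure in $F$ of the $z_\nu^{m_\nu}$ and of $\PC(\{\rho_{j\nu}\})$. The group $P_{n-1}$ preserves the latter set, and it preserves the $F$-conjugacy class of each $z_\nu$. Hence $R$ is the normal closure in $P_n=F\rtimes P_{n-1}$ of the elements $z_\nu^{m_\nu}$ and $\rho_{j\nu}$.

\medskip\noindent\textit{Step 1. The relations hold.}
The normal subgroup $T_n$ contains $z_\nu^{m_\nu}=c_{n\nu}^{m_\nu}$. For $j<n$ it contains $c_{j\nu}^{m_\nu}$, which therefore acts trivially on $F$ modulo $F\cap T_n$. Lemma~\ref{lem:key} gives $\rho_{j\nu}\in T_n$. Thus $R\leq T_n$.

\medskip\noindent\textit{Step 2. The relations suffice.}
The group $P_{n-1}$ acts on $F/R$. By Lemma~\ref{lem:key} with $J=R$, the elements $c_{j\nu}^{m_\nu}$ with $j<n$ act trivially. So the action factors through $P_{n-1}/T_{n-1}=\PZ_{n-1}$, and we obtain an epimorphism
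\[
P_n=F\rtimes P_{n-1}\longrightarrow(F/R)\rtimes\PZ_{n-1}
\]
with kernel $R\,T_{n-1}$. This kernel contains $c_{j\nu}^{m_\nu}$ for every $j\leq n$, so it contains $T_n$. It is contained in $T_n$ by Step~1 and because $T_{n-1}\leq T_n$. Hence
\[
\PZ_n=P_n/T_n\cong(G/K)\rtimes\PZ_{n-1}.
\]
By Corollary~\ref{cor:maps}, this isomorphism turns $\iota$ into the quotient map $G\to G/K$ followed by the inclusion of the first factor, and it turns $\pi$ into the projection to the second factor. This proves exactness and provides the section.

\medskip
If $n=1$ or $N=0$, there is no $\rho_{j\nu}$, so $K=1$. Otherwise $K$ contains $\rho_{11}$. This is a non-empty reduced word in the free product $G$, as its letters alternate between the factors $\langle x_1\rangle$ and $\langle z_1\rangle$. So $K\neq1$.
\end{proof}

\section{The inverses of the partial conjugations}\label{sec:inv}

It remains to prove Theorem~\ref{thm:B}. Throughout this section, $n\geq2$ and $N\geq1$.

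\subsection{Orbifolds without punctures}

Let $C\leq P_{n-1}$ be generated by the $c_{j\nu}$ with $j<n$.

\begin{lemma}\label{lem:reflect}
If $a$ is one of the generators $a_{ji}$ of $P_{n-1}$ and $c$ is one of the generators of $C$, then $aca^{-1}$ and $a^{-1}ca$ are $C$-conjugates of $c$.
\end{lemma}

\begin{proof}
Let $s<k<h$ and $l<h$. Lemma~\ref{lem:basis}, applied in $\B_h\leq\B_d$, shows that $A_{ks}^{\pm1}$ conjugates $A_{hl}$ to a conjugate of $A_{hl}$ by an element of $\langle A_{hs},A_{hk}\rangle$. Reflection in a vertical line induces the automorphism $\sigma_i\mapsto\sigma_{d-i}^{-1}$ of $\B_d$, which sends $A_{ks}$ to $A_{d+1-s,\,d+1-k}^{-1}$. It gives the mirror statement: for $h<s<k$ and $h<l$, the braid $A_{ks}^{\pm1}$ conjugates $A_{lh}$ to a conjugate of $A_{lh}$ by an element of $\langle A_{sh},A_{kh}\rangle$. Now take $A_{ks}=a$ and $A_{lh}=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\,(1)]
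Let $R^+$ be the preimage of $K^+$ in $F$. Every $\pc_a$ maps $R^+$ into itself. Consider the subgroup
\[
U:=\{w\in P_{n-1}\mid wgw^{-1}\equiv g\ \ (\mathrm{mod}\ R^+)\text{ for all }g\in F\}.
\]
It normalizes $R^+$, and it contains $c_{j\nu}^{m_\nu}$ for $j<n$ by Lemma~\ref{lem:key}. Since $c_{j\nu}^{-1}=c_{j\nu}^{m_\nu-1}c_{j\nu}^{-m_\nu}$, conjugation by $c_{j\nu}^{-1}$ also maps $R^+$ into itself. So $C$ normalizes $R^+$, and hence it normalizes $U$.

As $L=0$, the group $P_{n-1}$ is generated by $C$ and the $a_{ji}$. By Lemma~\ref{lem:reflect}, the set of $C$-conjugates of the $c_{j\nu}^{m_\nu}$ with $j<n$ is therefore invariant under conjugation by $P_{n-1}$. It lies in $U$, so $wc_{j\nu}^{m_\nu}w^{-1}\in U$ for all $w\in P_{n-1}$. In other words, $c_{j\nu}^{m_\nu}$ acts trivially on $F$ modulo $w^{-1}R^+w$. Lemma~\ref{lem:key} yields $w\rho_{j\nu}w^{-1}\in R^+$, so $K\leq K^+$.
\end{proof}

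\subsection{Orbifolds with punctures}

\begin{proof}[Proof of Theorem~\ref{thm:B}\,(2)]
Put $m:=m_1$ and $E:=\langle\xi,\zeta\mid\zeta^m\rangle$. Let $V$ be the direct sum of copies $E_i$ of $E$ for $i\in\ZZ$, and write $e_i\in E_i$ for the copy of $e\in E$. Form the wreath product
\[
W:=V\rtimes\langle t\rangle,\qquad t^{-1}e_it=e_{i+1}.
\]
For $\delta\in\ZZ$, let $\mathcal H_\delta$ be the set of homomorphisms $\varphi\colon F\to W$ with
\[
\varphi(x_1)\in E_\delta,\qquad\varphi(y_1)\in Vt,\qquad\varphi(z_1)\in E_0
\]
that kill all other generators $g_l$. If $\delta\neq0$, then $\varphi(x_j)$ and $\varphi(z_\nu)$ commute for all $j$ and $\nu$, so $\varphi$ kills every $\rho_{j\nu}$.

\medskip\noindent\textit{Claim. If $\varphi\in\mathcal H_\delta$, then $\varphi\circ\pc_a^{\pm1}$ lies in $\mathcal H_{\delta\pm1}$ for $a=b_{11}$, and in $\mathcal H_\delta$ for every other generator $a=A_{ks}$ of $P_{n-1}$.}

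\smallskip
Each $g_l$ is replaced by a conjugate, so only the conditions on $x_1$ and $z_1$ have to be checked. If $a\notin\{b_{11},c_{11}\}$, then $\varphi$ kills $g_s$ or $g_k$, and \eqref{eq:table} gives $\varphi\circ\pc_a=\varphi$. If $a=c_{11}$, then $x_1$ and $z_1$ are conjugated by $(x_1z_1)^{\pm1}$. The image of this element lies in $V$, so it normalizes every $E_i$. If $a=b_{11}$, then $z_1$ is fixed and $x_1$ is sent to $u^{\mp1}x_1u^{\pm1}$, where $u=x_1y_1$ and $\varphi(u)\in Vt$. This proves the claim.

\medskip
For $\delta\geq1$, define $\varphi_\delta\in\mathcal H_\delta$ by $x_1\mapsto\xi_\delta$, $y_1\mapsto t$ and $z_1\mapsto\zeta_0$. It factors through $G$. By the claim, $\varphi_\delta$ kills every element of $\PC(\{\rho_{j\nu}\})$ that is obtained with fewer than $\delta$ applications of $\pc_{b_{11}}^{-1}$.

On the other hand, $\pc_{b_{11}}^{-\delta}$ fixes $z_1$ and sends $x_1$ to $u^\delta x_1u^{-\delta}$. We have $\varphi_\delta(u)=\xi_\delta t$ and $(\xi_\delta t)\,\xi_i\,(\xi_\delta t)^{-1}=\xi_{i-1}$ for all $i$. Therefore
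\[
\varphi_\delta\bigl(\pc_{b_{11}}^{-\delta}(\rho_{11})\bigr)=(\xi_0\zeta_0)^m(\xi_0^{-1}\zeta_0^{-1})^m\neq1 ,
\]
and no $\varphi_\delta$ kills $K$.

Since $\varphi_1$ kills $K^+$, we conclude that $K^+\neq K$. A finite subset of $K$ lies in the normal closure of finitely many elements of $\PC(\{\rho_{j\nu}\})$, so it is killed by $\varphi_\delta$ for large $\delta$. Hence it does not normally generate $K$. As $G$ is finitely generated, it follows that $\ker\pi\cong G/K$ is finitely generated but not finitely presented.
\end{proof}

\end{document}
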